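# Explicit lattices that are optimal for coding and quantization and are also dense packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Yuan, Lyu, Ling and Bai constructed explicit lattices that are both AWGN-good and quantization-good. The packing efficiency of those lattices tends to zero. We construct, in deterministic polynomial time, lattices that are AWGN-good and quantization-good and have packing efficiency at least any prescribed constant below $1/(2\sqrt e)\approx0.303$. We also give an explicit transformation that makes any AWGN-good and quantization-good family covering-good. Finally, we construct binary linear codes that achieve channel capacity and the rate-distortion bound with distance arbitrarily close to the Blokh–Zyablov bound. The main tool is a finite-field Kakeya inequality, combined with a symmetry that removes the need for a random seed.

## 1. Introduction

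Logarithms are natural unless marked otherwise. For a lattice $\Lambda\subset\mathbb R^n$ put
$$v(\Lambda)=(\det\Lambda)^{1/n},\qquad \sigma(\Lambda)=v(\Lambda)/\sqrt{2\pi e}.$$
Let $\lambda_1$ be its minimum distance, $r_{\rm cov}$ its covering radius and $\mathcal V$ its Voronoi cell. A ball of volume $\det\Lambda$ has radius $r_{\rm eff}$, where $\sigma\sqrt n\le r_{\rm eff}=(1+o(1))\sigma\sqrt n$. Let $\mathsf M(\Lambda)$ be the mean of $|x|^2$ over $\mathcal V$, and let $Z_s\sim\mathcal N(0,sI)$. Define
$$\rho_{\rm pack}=\frac{\lambda_1}{2r_{\rm eff}},\qquad \rho_{\rm cov}=\frac{r_{\rm cov}}{r_{\rm eff}},\qquad G=\frac{\mathsf M}{nv^2},\qquad P_e(\Lambda,s)=\Pr(Z_s\notin\mathcal V).$$
Always $2\pi eG\ge1$ and $\rho_{\rm cov}\ge1$. A sequence of lattices is

- *quantization-good* if $2\pi eG\to1$;
- *covering-good* if $\rho_{\rm cov}\to1$;
- *AWGN-good* if $P_e(\Lambda,\theta^2\sigma(\Lambda)^2)\to0$ for every fixed $\theta<1$.

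### Previous results

Erez, Litsyn and Zamir [2] proved that random lattices have all three properties together with $\liminf\rho_{\rm pack}\ge1/2$. Explicit constructions achieve less.

* Polar lattices can be AWGN-good [3] or quantization-good [4]. The main theorem of [1] obtains both properties at once, and is the strongest explicit simultaneous result I know. Its lattices have dimension $n=N^4$, have $\sigma=\Theta(1)$, and contain vectors of length $\sqrt N$. Thus $\rho_{\rm pack}=O(n^{-3/8})$. The error bound is $\exp(-n^c)$ with $c<1/8$. Packing and covering are set aside in [1].
* Concatenation achieves capacity with exponentially small error [5]. The outer rate must tend to 1, so the guaranteed relative distance vanishes with the gap to capacity.
* There are polynomial-time lattices with $\rho_{\rm pack}$ bounded below [6]. They are not known to be AWGN-good or quantization-good.
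* Lattices with $\rho_{\rm cov}/\rho_{\rm pack}=O(1)$ can be constructed deterministically in time $2^{O(n)}$ by Rogers' greedy method [7, 8].

### New results

**Theorem 1.** Fix $0<\rho<1/(2\sqrt e)$. Given a large prime $p$, a deterministic algorithm outputs a basis of a lattice $\Lambda$ of dimension $n=\Theta(p^2\log p)$ in time $n^{O(1)}$. As $p\to\infty$:

1. $2\pi eG(\Lambda)\to1$;
2. for every fixed $\theta\in(0,1)$, eventually $P_e(\Lambda,\theta^2\sigma(\Lambda)^2)\le\exp\!\big(-\tfrac12\rho^2(\theta^{-1}-1)^2n\big)$;
3. $\liminf\rho_{\rm pack}(\Lambda)>\rho$;
4. $\limsup\rho_{\rm cov}(\Lambda)\le\sqrt3$.

Items 1 and 2 contain the conclusion of [1]. To my knowledge, no earlier deterministic polynomial-time family combines non-vanishing packing efficiency with any one of AWGN-goodness, quantization-goodness or bounded covering efficiency.

**Theorem 2.** Let $\Lambda\subset\mathbb R^n$ be any lattice, $B\ge2$ an integer, and $k=\lceil\log_2B\rceil$. With $x_0=0$, put
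$$\Lambda[B]=\{(x_1,\dots,x_B):\ x_i-\tfrac12x_{\min(i-1,k)}\in\Lambda\text{ for }1\le i\le B\}.$$
Then $\sigma(\Lambda[B])=\sigma(\Lambda)$, $\lambda_1(\Lambda[B])\ge\lambda_1(\Lambda)$, $G(\Lambda[B])\le G(\Lambda)$, $P_e(\Lambda[B],s)\le BP_e(\Lambda,s)$, and
$$\rho_{\rm cov}(\Lambda[B])^2\le\Big(1+\frac{8k+3}{B}\Big)\,2\pi eG(\Lambda).$$

Applied to Theorem 1, this gives explicit AWGN-good and quantization-good lattices with
$$\rho_{\rm cov}\le1+O\Big(\frac{\log B}B\Big)+o(1),\qquad \rho_{\rm pack}\ge\frac{0.3}{\sqrt B}.$$
Letting $B\to\infty$ slowly gives explicit lattices that are **simultaneously AWGN-good, quantization-good and covering-good**. The proof converts decoders and quantizers for $\Lambda$ into ones for $\Lambda[B]$ using $O(B)$ calls. So it also adds covering-goodness to the lattices of [1] while keeping their efficient algorithms.

The last result strengthens the simultaneous goodness of binary codes in [1] by adding linear distance. Let $h$ be the binary entropy in bits, and let $\gamma=h^{-1}:[0,1]\to[0,\frac12]$.

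**Theorem 3.** Let $R\in(0,1)$ be rational, and let $\delta>0$ lie below the Blokh–Zyablov bound [10], that is,
$$\int_0^1\min\{1,\delta/\gamma(x)\}\,dx<1-R.$$
There are binary linear codes of lengths $n\to\infty$, constructible in deterministic polynomial time, with rate $R+o(1)$ and distance at least $\delta n$, such that:

1. their maximum-likelihood block error on $\mathrm{BSC}(\varepsilon)$ tends to 0 for every $\varepsilon<\gamma(1-R)$;
2. a uniform word has expected distance $(\gamma(1-R)+o(1))n$ from the code.

**What is not proved.** We do not reach the packing constant $1/2$ of [2]. We do not obtain $\rho_{\rm cov}\to1$ with $\rho_{\rm pack}$ bounded below. Theorems 1 and 3 concern nearest-point decoding and quantization, as do the definitions of goodness, and we give no efficient algorithm for these tasks.

### The idea

We start from multilevel concatenation with Reed–Solomon checks, as in [10], which gives the minimum distance. To the checks $w$ we add lower-level symbols $u$. This does not affect the distance argument. The symbols are chosen so that $u$ is nearly uniform under the noise.

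The Kakeya inequality then shows that $w+tu$ is nearly uniform for *some* $t\ne0$, however $w$ and $u$ are correlated. This is the principle behind the mergers of [11, 13]. We arrange that every change of $t$ is induced by a permutation of coordinates, so $t=1$ works. Higher-rank Kakeya bounds were earlier applied to random lattices in [14].

## 2. An entropy form of the Kakeya bound

For a random element $S$ of a finite group $\Gamma$, write $\operatorname{def}(S\mid Y)=\log|\Gamma|-H(S\mid Y)$. In this section $\mathbb F$ is a field with $Q$ elements and $r\in\{1,2\}$. For $u\in(\mathbb F^k)^r$ and $t\in\mathbb F^r$, put $t\cdot u=\sum_it_iu_i$.

The first lemma is [12, Theorem 1] with $t$ restricted to $(\mathbb F^*)^r$. We adapt the proof given there.

**Lemma 4.** Suppose $A\subset\mathbb F^k$, and for each $u\in(\mathbb F^k)^r$ there is $w$ such that $w+t\cdot u\in A$ for all $t\in(\mathbb F^*)^r$. Then
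$$|A|\ge\Big(\frac1{Q-1}+Q^{-r}\Big)^{-k}.$$

*Proof.* We use the multiplicity Schwartz–Zippel lemma [11]: a polynomial of degree at most $d$ that vanishes to order greater than $d/|S|$ on a grid $S^j$ is zero.

Put $\nu=\lfloor d/Q^r\rfloor+1$ and $\mu=\nu+\lceil d/(Q-1)\rceil$. Suppose $|A|\binom{\mu+k-1}k<\binom{d+k}k$. By linear algebra, some nonzero $f$ of degree at most $d$ vanishes to order $\mu$ on $A$. Let $f_0$ be its top homogeneous part.

For $|\alpha|<\nu$, the Hasse derivative $f^{(\alpha)}$ vanishes on $A$ to order greater than $d/(Q-1)$. Hence, for each $u$ and its $w$, the polynomial $t\mapsto f^{(\alpha)}(w+t\cdot u)$ is zero. Its homogeneous part of degree $\deg f-|\alpha|$ is $f_0^{(\alpha)}(t\cdot u)$, which is therefore also zero.

Substitute for $t$ a basis of $\mathbb F_{Q^r}$ over $\mathbb F$, and let $u$ vary. It follows that $f_0$ vanishes to order $\nu>d/Q^r$ on $\mathbb F_{Q^r}^k$. So $f_0=0$, a contradiction. Thus $|A|\ge\binom{d+k}k/\binom{\mu+k-1}k$. Let $d\to\infty$. ∎

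**Lemma 5.** Let $W\in\mathbb F^k$, $U\in(\mathbb F^k)^r$ and $Y$ be jointly distributed. For some $t\in(\mathbb F^*)^r$,
$$\operatorname{def}(W+t\cdot U\mid Y)\le\operatorname{def}(U\mid Y)+3kQ^{1-r}.$$

*Proof.* Put $H^*=\max_{t\in(\mathbb F^*)^r}H(W+t\cdot U\mid Y)$ and $D=\operatorname{def}(U\mid Y)$. Fix $\epsilon>0$ and take $T$ independent copies $(\mathbf W,\mathbf U,\mathbf Y)$. By the law of large numbers, for large $T$ the following event has probability at least $1/2$:

* given $\mathbf Y$, the observed value of each $\mathbf W+t\cdot\mathbf U$ has probability at least $e^{-T(H^*+\epsilon)}$; and
* given $\mathbf Y$, the observed value of $\mathbf U$ has probability at most $e^{-T(H(U\mid Y)-\epsilon)}$.

Fix a value of $\mathbf Y$ for which the event has conditional probability at least $1/2$. Let $A_t$ and $S$ be the sets of values taken on this event by $\mathbf W+t\cdot\mathbf U$ and $\mathbf U$. Then $|A_t|\le e^{T(H^*+\epsilon)}$, and $S$ has density at least $\frac12e^{-T(D+\epsilon)}$ in $(\mathbb F^{kT})^r$.

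Choosing random translates gives a set $\Sigma$ with $S+\Sigma=(\mathbb F^{kT})^r$ and $|\Sigma|=O(T)e^{T(D+\epsilon)}$. The set $\bigcup_t\bigcup_{z\in\Sigma}(A_t+t\cdot z)$ satisfies the hypothesis of Lemma 4 in dimension $kT$. Taking logarithms, and letting $T\to\infty$ and then $\epsilon\to0$, gives
$$H^*+D\ge k\log Q-k\log\Big(1+\frac1{Q-1}+Q^{1-r}\Big)\ge k\log Q-3kQ^{1-r}.\qquad∎$$

## 3. From entropy to geometry

Let $\Delta_\Lambda(s)$ be the relative entropy of $\bar Z_s=Z_s\bmod\Lambda$ with respect to the uniform law on $\mathbb R^n/\Lambda$. It is additive over orthogonal sums, and it does not increase when $\Lambda$ is enlarged.

Let $f_s$ be the density of $\bar Z_s$ relative to the uniform law. It is smooth and positive, and $\partial_sf_s=\frac12\nabla^2f_s$. Hence
$$\Delta_\Lambda'(s)=-\tfrac12I(s),\qquad I(s)=\mathbb E|\nabla\log f_s(\bar Z_s)|^2.\tag{1}$$

The next lemma uses the heat-flow argument of Otto and Villani [15].

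**Lemma 6.** If $0<s_0<s_1<\cdots\to\infty$, then
$$\sqrt{\mathsf M(\Lambda)}\le\sqrt{ns_0}+\sum_{i\ge0}\sqrt{s_{i+1}\Delta_\Lambda(s_i)}.$$

*Proof.* Let $g$ be the distance to $\Lambda$, which is 1-Lipschitz, and put $\phi(s)=\mathbb Eg(Z_s)^2$. Then $\phi(s_0)\le ns_0$ and $\phi(\infty)=\mathsf M(\Lambda)$. Integration by parts on the torus gives
$$\phi'=-\int g\,\nabla g\cdot\nabla f_s\le\sqrt{\phi I}.$$
So $(\sqrt\phi)'\le\frac12\sqrt I$. Integrate over $[s_i,s_{i+1}]$ and apply Cauchy–Schwarz, using $\int_{s_i}^{\infty}I=2\Delta_\Lambda(s_i)$. ∎

**Lemma 7.** Suppose a sequence of lattices has $\liminf\rho_{\rm pack}>\rho>0$, and $\Delta_\Lambda(s_0)=o(n)$ for some $s_0=(1+o(1))\sigma(\Lambda)^2$. Then item 2 of Theorem 1 holds.

*Proof.* Put $E(s)=\Delta_\Lambda(s)+\frac n2\log(s/\sigma^2)$. This is the differential entropy of $Z_s$ minus that of $\bar Z_s$, so $E(s)\ge0$. By hypothesis, $E(s_0)\le\epsilon n$ for some positive $\epsilon\to0$.

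Differentiating the periodized Gaussian gives $\hat Z_s:=\mathbb E[Z_s\mid\bar Z_s]=-s\nabla\log f_s(\bar Z_s)$. Together with (1), this yields the I-MMSE identity (compare [16])
$$E'(s)=\frac{ns-s^2I(s)}{2s^2}=\frac{\mathbb E|Z_s-\hat Z_s|^2}{2s^2}.$$
So some $s\in[(1-\sqrt\epsilon)s_0,s_0]$ satisfies $\mathbb E|Z_s-\hat Z_s|^2\le2\sqrt\epsilon\,ns_0=o(\lambda_1^2)$.

By Markov's inequality, $|Z_s-\hat Z_s|<\lambda_1/2$ with probability $1-o(1)$. On that event, $Z_s$ is the element of its coset nearest to $\hat Z_s$. The best possible guess of $Z_s$ from its coset is the shortest element. Therefore $\Pr(Z_s\in\mathcal V)\to1$.

Put $a=\sqrt s/(\theta\sigma)$, so $a\to1/\theta$. By convexity, $a\mathcal V=\mathcal V+(a-1)\mathcal V$ contains the $(a-1)\lambda_1/2$-neighbourhood of $\mathcal V$. Gaussian isoperimetry gives
$$P_e(\Lambda,\theta^2\sigma^2)=\Pr(Z_s\notin a\mathcal V)\le\exp\Big(-\frac{(a-1)^2\lambda_1^2}{8s}\Big).$$
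Finally, $\lambda_1^2\ge4\rho_{\rm pack}^2n\sigma^2$. ∎

## 4. The inner lattices

Fix a rational $\tau\in(0,1]$. For a large prime $p$ put
$$q=p^2,\qquad m=6\Big\lceil\frac{\log q}{3\tau}\Big\rceil,\qquad K=\frac m2,\qquad\beta=q^{2/m}.$$
Thus $\beta\le e^\tau$, $\beta\to e^\tau$ and $2^m=p^{O(1)}$.

**Lemma 8.** There is an absolute constant $C\ge1$ with the following property. For fixed $\tau$ and $\ell$, one can deterministically compute in time $p^{O(1)}$ lattices
$$L_0\supset L_1\supset\dots\supset L_K=pL_0$$
in $\mathbb R^m$, each of index $q$ in the previous one. After scaling so that $\sigma(L_j)^2=\beta^j$, they satisfy:

**(a)** $\lambda_1(L_j)^2\ge(1-o(1))m\beta^j$ and $\Delta_{L_j}(\beta^j)=o(m)$, for $j<\ell$;

**(b)** $\lambda_1(L_j)^2\ge m\beta^j/C$ and $\Delta_{L_j}(Cy\beta^j)\le p^{-4y}$, for $j\le m/3$ and $y\ge1$.

*Proof.* Write $\Theta_M(t)=\sum_{x\in M\setminus0}e^{-\pi|x|^2/t^2}$. We use two known facts.

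* If $t\ge\sqrt m/\lambda_1(M^*)$, then $\Theta_{M^*}(1/t)\le2^{-m}$ (Banaszczyk; see [17, Lemma 3.2]).
* One can compute $\lambda_1$ deterministically in time $2^{O(m)}$ [8]. One can list the lattice points in a ball in time $2^{O(m)}$ times the largest number of lattice points in a translate of the ball [9]. Both bounds omit factors polynomial in the input length.

By Parseval, $\Delta_M(s)\le\int f_s^2-1=\sum_{\xi\in M^*\setminus0}e^{-4\pi^2s|\xi|^2}$. The first fact therefore gives
$$\Delta_M\big(ym/\lambda_1(M^*)^2\big)\le2^{-4\pi ym}\le p^{-4y}\qquad(y\ge1).\tag{2}$$

*Step 1: a starting lattice.* We use a version of Barnes and Sloane's Construction D′. For $0\le k\le\log_4m$, Varshamov's greedy algorithm gives, in time $2^{O(m)}$, a binary matrix $H_k$ with $O((k+1)4^{-k}m)$ rows whose kernel has distance at least $m/4^k$. Let
$$P=\{x\in\mathbb Z^m:H_kx\equiv0\bmod 2^{k+1}\text{ for all }k\}.$$
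Then $\det P=2^{O(m)}$. Write a nonzero $x\in P$ as $2^kx'$ with $x'\in\mathbb Z^m\setminus2\mathbb Z^m$. Either $4^k>m$ or $H_kx'\equiv0\bmod2$. In both cases $|x|^2\ge m$.

Put $M_0=P^*$. Then $c_0\le v(M_0)\le1$ for an absolute constant $c_0\le1/10$. Also $M_0\subset T^{-1}\mathbb Z^m$ for an integer $T\le2\sqrt m$.

Call $M$ *smooth* if $\lambda_1(M^*)\ge c_0\sqrt m/v(M)$. Thus $M_0$ is smooth. Call $M$ *generic* if it is smooth and, for each $x\in[\frac12,3]$, it has at most $m^3x^m$ nonzero vectors of norm at most $x\sigma(M)\sqrt m$.

*Step 2: finding generic sublattices.* Let $b$ be the least integer with $e^{b\tau/2}>10/c_0$. For large $p$ we have $10/c_0\le q^{b/m}\le17/c_0$. Fix a constant $b'\ge b$.

Let $M$ be smooth, with $pM_0\subset M\subset M_0$ and $v(M)\le p^{0.7}$. We find a chain $M\supset M^{(1)}\supset\dots\supset M^{(b')}\supset pM_0$, with successive indices $q$, in which $M^{(i)}$ is generic for $b\le i\le b'$.

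We use the hash family of [18]. Identify $M/pM_0$ with a space of polynomials over $\mathbb F_p$ of degree less than $m$. Take an extension field $\mathbb K$ of $\mathbb F_p$ with $m2^mq^{b'}\le|\mathbb K|=p^{O(1)}$, and an $\mathbb F_p$-linear surjection $\psi:\mathbb K\to\mathbb F_q^{b'}$. For independent uniform $\alpha,\alpha'\in\mathbb K$, let $M^{(i)}$ be the kernel of the first $i$ coordinates of $x\mapsto\psi(\alpha'x(\alpha))$. Each $x\in M\setminus pM_0$ lies in $M^{(i)}$ with probability at most $q^{-i}+m/|\mathbb K|\le(1+2^{-m})q^{-i}$.

Fix $i\in[b,b']$. Put $v'=q^{i/m}v(M)$, and let $t\in[v'/10,10v']$. Since $t\ge v(M)/c_0$, Poisson summation gives $1+\Theta_M(t)\le(1+2^{-m})(t/v(M))^m$. Also $\Theta_{pM_0}(t)\le e^{-\sqrt p}$, because $t=O(p^{0.7})$ and $pM_0\subset(p/T)\mathbb Z^m$. Hence
$$\mathbb E\,\Theta_{M^{(i)}}(t)\le(1+3\cdot2^{-m})(t/v')^m.\tag{3}$$

First take $t=2v'$. By Poisson summation,
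$$2^{-m}\big(1+\Theta_{M^{(i)}}(2v')\big)=\frac{v'^m}{\det M^{(i)}}\Big(1+\Theta_{(M^{(i)})^*}\big(1/(2v')\big)\Big).$$
The ratio $v'^m/\det M^{(i)}$ is a positive integer. So this quantity is at least 1, and by (3) its mean is at most $1+4\cdot2^{-m}$. With probability at least $1-4/m$ it is at most $1+m2^{-m}$. In that case $\det M^{(i)}=v'^m$ and $\lambda_1((M^{(i)})^*)\ge\sqrt m/(5v')$.

Next take $t=xv'/\sqrt e$. By (3), the expected number of nonzero vectors of norm at most $xv'\sqrt{m/(2\pi e)}$ is at most $2x^m$. With probability $1-O(1/m)$, this number is at most $m^2x^m$ for all $x\in\frac1m\mathbb Z\cap[\frac12,3]$. It is then at most $e^2m^2x^m$ for all $x\in[\frac12,3]$.

Thus some pair $(\alpha,\alpha')$ works for every $i\in[b,b']$. We try all pairs. To test one, compute the indices and the primal and dual minima. Reject if $\lambda_1\le\sigma\sqrt m/2$. Otherwise every ball of radius $3\sigma\sqrt m$ contains at most $13^m$ lattice points, so we can list them. The conditions were obtained with room to spare, so rational approximations to the thresholds suffice.

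*Step 3: the chain.* Apply Step 2 to $M_0$ with $b'=b+\ell$, and put $L_j=M^{(b+j)}$ for $0\le j\le\ell$. Extend the chain by repeated applications with $b'=b$ until $j\ge m/3$. Throughout, $v(L_j)=O(p^{2/3})$. All these lattices contain $pM_0\supset pL_0$, so the chain can be completed arbitrarily down to $pL_0$.

A generic lattice has $\lambda_1\ge m^{-3/m}\sigma\sqrt m$, which proves the first half of (a). Each $L_j$ with $j\le m/3$ lies between two generic lattices whose values of $v$ differ by a factor at most $17/c_0$. Together with (2), this proves (b).

*Step 4: the entropy bound in (a).* Let $M$ be generic, with $V=\det M$ and $\sigma=\sigma(M)$. Put $\epsilon=m^{-1/3}$. Let $S$ be the event that $|Z_{\sigma^2}|^2/(m\sigma^2)$ lies in $[1-\epsilon,1+\epsilon]$. Then $\eta=\Pr(S^c)\to0$.

Given $S$, the noise has density at most $e^{o(m)}/V$. It is supported on a ball of radius $R=\sigma\sqrt{m(1+\epsilon)}$, whose volume is $e^{o(m)}V$. Such a ball meets its translate by $\lambda$ in at most a fraction $(1-|\lambda|^2/4R^2)^{m/2}$ of its volume. Relative entropy is at most the logarithm of the second moment of the density. So, given $S$, the relative entropy modulo $M$ is at most
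$$o(m)+\log\sum_{\lambda\in M,\ |\lambda|<2R}\big(1-|\lambda|^2/4R^2\big)^{m/2}.$$
Group the nonzero $\lambda$ according to $|\lambda|/R\in[x,x+1/m]$, with $\frac12\le x<2$. By genericity, each group has at most $e^{o(m)}x^m$ members. Since $x^2(1-x^2/4)\le1$, the displayed expression is $o(m)$.

The density $f_{\sigma^2}$ has positive Fourier coefficients. Its maximum is therefore
$$f_{\sigma^2}(0)=e^{m/2}\big(1+\Theta_M(v/\sqrt e)\big)\le e^{m/2}\big(1+\Theta_M(v/c_0)\big)=e^{O(m)}.$$
So the relative entropy given $S^c$ is at most $O(m)+\log(1/\eta)$. Convexity of relative entropy gives $\Delta_M(\sigma^2)=o(m)$. ∎

## 5. Proof of Theorem 1

### 5.1 The construction

Choose $\tau$ with $1/\tau$ a positive integer and $\rho<\frac12e^{-(1+2\tau)/2}$. Put $\kappa=1/\tau+2$. Choose an integer $\ell>\kappa$ with $C\sum_{j\ge\ell}e^{-\tau j}<\frac12$. These are constants. Take the chain from Lemma 8, and put
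$$N=q-1,\qquad n=Nm,\qquad J=\lceil\sqrt{\log m}\rceil.$$
For large $p$ we have $\ell+3\le J<m/6$.

**Symbols.** Choose an additive isomorphism $(h_0,\dots,h_{K-1}):L_0/pL_0\to\mathbb F_q^K$ such that $L_j=\ker(h_0,\dots,h_{j-1})$. Index the blocks of $x\in L_0^N$ by $z\in\mathbb F_q^*$. The *symbol* of level $j$ and frequency $e\in\mathbb Z/N\mathbb Z$ is
$$c_{j,e}(x)=\sum_{z\in\mathbb F_q^*}z^eh_j(x_z).$$
The Fourier transform is invertible. So the symbols of levels below $i$ form a surjection $L_0^N\to\mathbb F_q^{iN}$ with kernel $L_i^N$.

**Numbers of checks.** For $\ell\le j<K$ put $d_j=\lceil CN\beta^{-\min(j,m/3)}\rceil$, and let $k_i=\sum_{j\ge i}d_j$. Since $\beta^{m/3}=p^{4/3}$,
$$k_\ell\le N/2,\qquad k_i=O(N\beta^{-i}+mp^{2/3})\ \ (\ell\le i\le m/3),\qquad k_J=o(N).\tag{4}$$
For $j<\ell$ choose integers $d_j\in[N\beta^{-j},N]$ so that $\sum_{j<K}d_j=\kappa N$. This is possible because $\sum_{j\ge0}e^{-\tau j}<1/\tau+1$ and $\ell>\kappa$.

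**Checks.** Number the checks $a=0,\dots,\kappa N-1$. Give the first $d_0$ of them level $j(a)=0$, the next $d_1$ level $j(a)=1$, and so on. Put $i(a)=\lfloor a/N\rfloor$. Since every $d_j\le N$, we have $i(a)\le j(a)$. Call $a$ *deep* if $j(a)\ge J$. Define $w_a,u_a,u'_a$ as follows.

| Case | $w_a$ | $u_a$ | $u'_a$ |
|---|---|---|---|
| $j(a)=i(a)$ | $0$ | $c_{i(a),a}$ | $0$ |
| $i(a)<j(a)<J$ | $c_{j(a),a+1}$ | $c_{i(a),a}$ | $0$ |
| $a$ deep | $c_{j(a),a+1}$ | $c_{\ell,a}$ | $c_{\ell+1,a+1-p}$ |

The lattice is
$$\Lambda=\ker\chi,\qquad \chi=w+u+u':L_0^N\to\mathbb F_q^{\kappa N}.$$
It contains $(pL_0)^N$. A basis is computable in polynomial time by linear algebra modulo $p$.

We need two properties of the checks.

**Separation.** The symbols $u_a,u'_a$ of the deep checks are distinct and occur in no other check.

They are distinct because $k_J<N$. The only other symbols of level $\ell$ or $\ell+1$ that occur are the $w_b$ with $j(b)\in\{\ell,\ell+1\}$. For such $b$ and deep $a$, we have $p<d_{\ell+2}<a-b<N/2$. So $b+1$ is congruent to neither $a$ nor $a+1-p$ modulo $N$.

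**Symmetry.** For $g\in\mathbb F_q^*$, permute the blocks by $(gx)_z=x_{gz}$. Then $c_{j,e}(gx)=g^{-e}c_{j,e}(x)$, and hence
$$\chi_a(gx)=g^{-a-1}\big(w_a(x)+g\,u_a(x)+g^p\,u'_a(x)\big).\tag{5}$$

### 5.2 Minimum distance

Let $0\ne x\in\Lambda$. If $x\in(pL_0)^N$, then $|x|^2\ge p^2\lambda_1(L_0)^2\ge(1-o(1))n$.

Otherwise let $j$ be least such that the word $(h_j(x_z))_z$ is nonzero. Then $x\in L_j^N$, and all symbols of lower level vanish. A check $a$ of level $j$ therefore reads $c_{j,a+1}=0$ if $a<jN$, and $c_{j,a}=0$ if $a\ge jN$.

So at least $d_j-1$ consecutive frequencies of the word vanish. By the Vandermonde determinant, it has at least $d_j$ nonzero entries. Hence $|x|^2\ge d_j\lambda_1(L_j)^2$. Apply Lemma 8, using $L_j\subset L_{m/3}$ when $j>m/3$. The choice of $d_j$ gives
$$\lambda_1(\Lambda)^2\ge(1-o(1))n.\tag{6}$$

### 5.3 Entropy at small noise

Write $Z_s=X+Y$, where $X\in L_0^N$ and every block of $Y$ lies in one fixed fundamental parallelepiped of $L_0$. Below, all symbols are evaluated at $X$. For a homomorphism $F$ from $L_0^N$ to a finite group $\Gamma$, put
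$$\mathcal D_s(F)=N\Delta_{L_0}(s)+\operatorname{def}(F(X)\mid Y).$$
The coset $Z_s\bmod\ker F$ is equivalent to the pair $(Y,F(X))$. The chain rule therefore gives
$$\mathcal D_s(F)=\Delta_{\ker F}(s)+\log[\Gamma:\operatorname{im}F].\tag{7}$$
Composing $F$ with a surjective homomorphism does not increase $\mathcal D_s$. It decreases $\mathcal D_s$ by at most the logarithm of the size of that homomorphism's kernel.

The law of $(X,Y)$ is invariant under permutations of the blocks. So (5), with $g=t\in\mathbb F_p^*$, shows that
$$\operatorname{def}(w+t(u+u')\mid Y)=\operatorname{def}(\chi\mid Y)\quad\text{for every }t\in\mathbb F_p^*.$$
Apply Lemma 5 over $\mathbb F_p$ with $r=1$ and $k=2\kappa N$. For every $s$,
$$\mathcal D_s(\chi)\le\mathcal D_s(u+u')+6\kappa N.\tag{8}$$

Take $s_0=\beta^\kappa$. Apart from its $k_J$ deep coordinates, $u+u'$ consists of distinct symbols of levels below $\kappa$. By Lemma 8(a) and (4),
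$$\mathcal D_{s_0}(\chi)\le N\Delta_{L_\kappa}(s_0)+k_J\log q+6\kappa N=o(n).$$
Both terms on the right of (7) are nonnegative, so both are $o(n)$. Since $\det\Lambda=(\det L_0)^N|\operatorname{im}\chi|$, we obtain
$$\Delta_\Lambda(s_0)=o(n),\qquad\sigma(\Lambda)^2=(1-o(1))s_0\to e^{1+2\tau}.\tag{9}$$
Now (6) and (9) prove **item 3**, and Lemma 7 proves **item 2**.

Next take $s_1=C\beta^{\ell+2}$. The map $u+u'$ is a surjective linear function of the symbols of levels below $\ell+2$. By (8) and Lemma 8(b),
$$\Delta_\Lambda(s_1)\le Np^{-4}+6\kappa N=O(n/m).\tag{10}$$

### 5.4 Entropy at large noise

Quantization requires much stronger bounds at large noise. For these we use Lemma 5 with $r=2$.

Let $J\le i\le m/3$, $s=C\beta^i$ and $A=\{a:j(a)\ge i\}$, so that $|A|=k_i$. Let $F$ list all symbols of levels below $i$, except the $u_a,u'_a$ with $a\in A$. By Separation, every check outside $A$ is a linear function of $F$. Thus $\ker(F,\chi_A)\subset\Lambda$, and
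$$\Delta_\Lambda(s)\le\mathcal D_s(F)+\operatorname{def}(\chi_A\mid Y,F).$$

The permutation $g$ only rescales the coordinates of $F$. By (5), for every $g\in\mathbb F_q^*$,
$$\operatorname{def}(\chi_A\mid Y,F)=\operatorname{def}(w_A+gu_A+g^pu'_A\mid Y,F).$$
Fix $\omega\in\mathbb F_q\setminus\mathbb F_p$, and let $g=t_1+t_2\omega$ with $t_1,t_2\in\mathbb F_p^*$. Then
$$gu_A+g^pu'_A=t_1U_1+t_2U_2,\qquad U_1=u_A+u'_A,\quad U_2=\omega u_A+\omega^pu'_A.$$
Since $\omega\ne\omega^p$, the map $(u_A,u'_A)\mapsto(U_1,U_2)$ is a bijection. Lemma 5 over $\mathbb F_p$, with $r=2$ and $k=2k_i$, gives
$$\operatorname{def}(\chi_A\mid Y,F)\le\operatorname{def}(u_A,u'_A\mid Y,F)+6k_i/p.$$
The tuple $(F,u_A,u'_A)$ lists exactly the symbols of levels below $i$. Therefore
$$\Delta_\Lambda(C\beta^i)\le N\Delta_{L_i}(C\beta^i)+6k_i/p\le Np^{-4}+6k_i/p.\tag{11}$$
Finally, $\Lambda\supset(pL_0)^N$ gives
$$\Delta_\Lambda(Cyp^2)\le N\Delta_{L_0}(Cy)\le Np^{-4y}\qquad(y\ge1).\tag{12}$$

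### 5.5 Quantization and covering

Use (9), (10), then (11) with $i=J,\,m/6,\,m/3$, and then (12). With (4), these give the following bounds.

| $s_i$ | $\Delta_\Lambda(s_i)/n$ | $s_{i+1}\Delta_\Lambda(s_i)/n$ |
|---|---|---|
| $s_0=\beta^\kappa$ | $o(1)$ | $o(1)$ |
| $s_1=C\beta^{\ell+2}=O(1)$ | $O(1/m)$ | $O(m^{-1+o(1)})$ |
| $s_2=C\beta^J=m^{o(1)}$ | $O(p^{-1})$ | $O(p^{-1/3})$ |
| $s_3=Cp^{2/3}$ | $O(p^{-5/3})$ | $O(p^{-1/3})$ |
| $s_4=Cp^{4/3}$ | $O(p^{-7/3})$ | $O(p^{-1/3})$ |
| $s_{4+y}=Cyp^2,\ y=1,2,\dots$ | $\le p^{-4y}$ | $O(yp^{2-4y})$ |

The square roots of the last column sum to $o(1)$. Lemma 6 and (9) give $\mathsf M(\Lambda)\le(1+o(1))n\sigma(\Lambda)^2$, which is **item 1**.

Every lattice satisfies $r_{\rm cov}^2\le3\mathsf M$, by a theorem of Autissier and Magazinov [19]. This gives **item 4**. ∎

## 6. Proof of Theorem 2

The definition of $\Lambda[B]$ is triangular, so $\mathcal V(\Lambda)^B$ is a fundamental domain for it. This gives the claims about $\sigma$, $G$ and $P_e$. It also shows that $\Lambda[B]$ can be decoded block by block. The first nonzero block of a vector of $\Lambda[B]$ lies in $\Lambda$, which gives the claim about $\lambda_1$.

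For covering, the first $k$ blocks will carry a random dither for all the others. Let $Q:\mathbb R^n\to\Lambda$ be any quantizer that commutes with lattice translations. Let $\mathsf D$ be its mean squared error on an input that is uniform modulo $\Lambda$.

Draw the following independently:

* $e_0,\dots,e_k$, each distributed as $U-Q(U)$ with $U$ uniform modulo $\Lambda$;
* $c_1,\dots,c_k$, each uniform on a set of representatives of $\Lambda/2\Lambda$.

Each $e_i$ is uniform modulo $\Lambda$ and has $\mathbb E|e_i|^2=\mathsf D$. If $\xi$ is uniform modulo $\Lambda$ and independent of $c_i$, then $c_i+\xi$ is uniform modulo $2\Lambda$.

Fix *any* target $(y_1,\dots,y_B)$. For $i=1,\dots,k$ put
$$z_i=\tfrac12\big(y_i-\tfrac12x_{i-1}-c_i-e_i\big),\qquad x_i=\tfrac12x_{i-1}+c_i+2Q(z_i).$$
Then $z_i$ is uniform modulo $\Lambda$, and $y_i-x_i=e_i+2(z_i-Q(z_i))$. The triangle inequality in $L^2$ gives $\mathbb E|y_i-x_i|^2\le9\mathsf D$.

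Put $\xi_i=\frac12x_i+2^{-i}e_0$. Then $\xi_0=e_0$ and $2\xi_i\equiv c_i+\xi_{i-1}\pmod{2\Lambda}$. By induction, each $\xi_i$ is uniform modulo $\Lambda$. For $i>k$ put
$$x_i=\tfrac12x_k+Q(y_i-\xi_k).$$
Then $y_i-x_i$ is the quantization error of $y_i-\xi_k$ plus $2^{-k}e_0$. So $\mathbb E|y_i-x_i|^2\le(1+2^{-k})^2\mathsf D$.

The vector $x$ lies in $\Lambda[B]$. Since $2^k\ge B$,
$$\mathbb E|y-x|^2\le\big(9k+(B-k)(1+2^{-k})^2\big)\mathsf D\le(B+8k+3)\mathsf D.$$
This randomized quantizer uses $B+k+1$ calls to $Q$, and the bound holds for every target. Taking $Q$ to be the nearest-point map gives $r_{\rm cov}(\Lambda[B])^2\le(B+8k+3)\mathsf M(\Lambda)$. Divide by $r_{\rm eff}(\Lambda[B])^2\ge Bn\sigma(\Lambda)^2$. ∎

## 7. Proof of Theorem 3

In this section entropies are in bits. Put $\varepsilon^*=\gamma(1-R)$. Choose $\delta'>\delta$ and a constant $K$ such that $\kappa=(1-R)K$ is an integer and
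$$\sum_{j=0}^{K-1}\min\{1,\delta'/\gamma(j/K)\}<\kappa.$$
Let $q$ be a large power of 2. Put $m=K\log_2q$, $N=q-1$ and $n=Nm$.

**Inner codes.** For $\alpha\in\mathbb F_{2^m}^*$, cut the binary expansion of $\alpha x$ into pieces $h_0(x),\dots,h_{K-1}(x)\in\mathbb F_q$. For $x\ne0$ and uniform $\alpha$, the first $j$ pieces vanish with probability at most $q^{-j}$. This has two consequences.

* By a union bound, for all but an $o(1)$ fraction of $\alpha$, every code $\ker(h_0,\dots,h_{j-1})$ with $j<K$ has distance at least $(\delta/\delta')\gamma(j/K)m$.
* Condition $\mathrm{Bernoulli}(\varepsilon^*)^m$ noise on having weight within $m^{2/3}$ of its mean. The first $\kappa$ pieces then have average collision probability at most $q^{-\kappa}2^{o(m)}$. The conditioning event has probability $1-o(1)$. So for at least half of the $\alpha$, these pieces have unconditioned entropy $(1-R)m-o(m)$.

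Exhaustive search finds an $\alpha$ with both properties in time $2^{O(m)}=n^{O(1)}$.

**The code.** Choose integers $d_j$ with $N\min\{1,\delta'/\gamma(j/K)\}\le d_j\le N$ and $\sum_j d_j=\kappa N$. Define $\chi=w+u$ on $(\mathbb F_2^m)^N$ as in §5.1, with no deep checks. Let $\mathcal C=\ker\chi$.

The levels with $\gamma(j/K)\le\delta'$ form an initial segment on which $d_j=N$. All their symbols vanish on $\mathcal C$. If the first nonzero level $j$ of a codeword is any other level, the argument of §5.2 gives weight at least $d_j(\delta/\delta')\gamma(j/K)m\ge\delta n$.

**Entropy.** Let $Z\sim\mathrm{Bernoulli}(\varepsilon^*)^n$. The vector $u$ lists all symbols of levels below $\kappa$, so $\operatorname{def}(u(Z))=o(n)$. By (5), the entropy of $w(Z)+gu(Z)$ is the same for all $g\in\mathbb F_q^*$. Lemma 5 over $\mathbb F_q$ with $r=1$ gives $\operatorname{def}(\chi(Z))\le o(n)+O(N)=o(n)$. In particular, the rate is $R+o(1)$.

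Let $X$ be a uniform codeword and $Y=X+Z$. Then
$$H(Y)=\log_2|\mathcal C|+H(\chi(Z))=n-o(n),\qquad H(X\mid Y)=H(Z)-H(\chi(Z))=o(n).$$

**Distortion.** Marton's inequality [20] couples $Y$ to a uniform word with expected Hamming distance at most $\sqrt{n(n-H(Y))/2}=o(n)$. Hence the expected distortion is at most $\varepsilon^*n+o(n)$. The rate-distortion converse gives the matching lower bound.

**Decoding.** We use the area-theorem argument of [21]. Give coordinate $i$ its own crossover probability $\varepsilon_i<1/2$. Let $a_i\le\frac12$ be the posterior error probability for $X_i$ given the other outputs $Y_{\sim i}$. In the identity
$$H(X\mid Y)=H(X_i\mid Y)+H(X\mid X_i,Y_{\sim i}),$$
the last term does not depend on $\varepsilon_i$. With $a*\varepsilon=a(1-\varepsilon)+(1-a)\varepsilon$, the first term equals $\mathbb E[h(a_i)+h(\varepsilon_i)-h(a_i*\varepsilon_i)]$. Therefore
$$\frac{\partial H(X\mid Y)}{\partial\varepsilon_i}=\mathbb E\big[h'(\varepsilon_i)-(1-2a_i)h'(a_i*\varepsilon_i)\big]\ge2h'(\varepsilon_i)\,\mathbb Ea_i.$$

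Fix $\varepsilon<\varepsilon^*$ and integrate along the diagonal from $\varepsilon$ to $\varepsilon^*$. At some crossover probability $\varepsilon'\in[\varepsilon,\varepsilon^*]$ we get $\sum_i\mathbb Ea_i=o(n)$. By Markov's inequality, the bitwise estimates then make fewer than $\delta n/2$ errors with probability $1-o(1)$. The minimum distance determines $X$ from these estimates. Since $\mathrm{BSC}(\varepsilon')$ is a degradation of $\mathrm{BSC}(\varepsilon)$, the block error at $\varepsilon$ also tends to zero. ∎

## References

1. L. Liu, R. Yuan, S. Lyu, C. Ling, B. Bai, Construction of simultaneously good polar codes and polar lattices, arXiv:2501.11931.
2. U. Erez, S. Litsyn, R. Zamir, Lattices which are good for (almost) everything, *IEEE Trans. Inf. Theory* 51 (2005).
3. L. Liu, Y. Yan, C. Ling, X. Wu, Construction of capacity-achieving lattice codes: polar lattices, arXiv:1411.0187.
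4. L. Liu, S. Lyu, C. Ling, B. Bai, On the quantization goodness of polar lattices, arXiv:2405.04051.
5. S. Vatedka, N. Kashyap, Improving the performance of nested lattice codes using concatenation, arXiv:1603.08236.
6. S. Litsyn, M. Tsfasman, Constructive high-dimensional sphere packings, *Duke Math. J.* 54 (1987).
7. D. Micciancio, Almost perfect lattices, the covering radius problem, and applications to Ajtai's connection factor, *SIAM J. Comput.* 34 (2004).
8. D. Micciancio, P. Voulgaris, A deterministic single exponential time algorithm for most lattice problems based on Voronoi cell computations, *SIAM J. Comput.* 42 (2013).
9. D. Dadush, C. Peikert, S. Vempala, Enumerative lattice algorithms in any norm via M-ellipsoid coverings, arXiv:1011.5666.
10. E. Blokh, V. Zyablov, *Linear Concatenated Codes*, Nauka, 1982.
11. Z. Dvir, S. Kopparty, S. Saraf, M. Sudan, Extensions to the method of multiplicities, with applications to Kakeya sets and mergers, *SIAM J. Comput.* 42 (2013).
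12. S. Kopparty, V. Lev, S. Saraf, M. Sudan, Kakeya-type sets in finite vector spaces, arXiv:1003.3736.
13. Z. Dvir, A. Wigderson, Kakeya sets, new mergers, and old extractors, *SIAM J. Comput.* 40 (2011).
14. O. Ordentlich, O. Regev, B. Weiss, New bounds on the density of lattice coverings, *J. Amer. Math. Soc.* 35 (2022).
15. F. Otto, C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, *J. Funct. Anal.* 173 (2000).
16. D. Guo, S. Shamai, S. Verdú, Mutual information and minimum mean-square error in Gaussian channels, *IEEE Trans. Inf. Theory* 51 (2005).
17. D. Micciancio, O. Regev, Worst-case to average-case reductions based on Gaussian measures, *SIAM J. Comput.* 37 (2007).
18. N. Alon, O. Goldreich, J. Håstad, R. Peralta, Simple constructions of almost $k$-wise independent random variables, *Random Structures Algorithms* 3 (1992).
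19. P. Autissier, Un lemme matriciel effectif, *Math. Z.* 273 (2013); A. Magazinov, A proof of a conjecture by Haviv, Lyubashevsky and Regev on the second moment of a lattice Voronoi cell, *Adv. Geom.* 20 (2020).
20. K. Marton, A simple proof of the blowing-up lemma, *IEEE Trans. Inf. Theory* 32 (1986).
21. C. Méasson, A. Montanari, T. Richardson, R. Urbanke, The generalized area theorem and some of its consequences, *IEEE Trans. Inf. Theory* 55 (2009).
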